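\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}

\title{Complete Invariants of Reductions\\ in Subdivision and Orlik--Terao Algebras}
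\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be the polynomial ring in the $x_{i,j}$, $1\le i<j\le n$, over a commutative ring, and let $\J$ be the ideal generated by the $x_{i,j}x_{j,k}-x_{i,k}(x_{i,j}+x_{j,k}+\beta)-\alpha$. Grinberg proved that two pathless polynomials (polynomials with no monomial divisible by any $x_{i,j}x_{j,k}$) that are congruent modulo $\J$ become equal under the substitution $x_{i,j}\mapsto t_i$. We determine all substitutions with this property: they are those that factor through $x_{i,j}\mapsto(t_iu_j-\alpha)/(t_i+u_j+\beta)$. The latter is a complete invariant, so that two pathless polynomials are congruent if and only if their images agree. We deduce this from a theorem on arbitrary Orlik--Terao algebras. If a simplicial complex is acyclic on each nonempty flat, then the monomials supported on it span the algebra, and all relations among them come from circuits that are faces of the complex. This applies to the free sets of every real hyperplane arrangement with a chosen chamber, and to a two-parameter deformation of every unimodular one. We show that a deformation with the above three-term relations need not exist without unimodularity. This answers Grinberg's questions on Orlik--Terao algebras; we also answer his question on embedding $\X/\J$ into a localized polynomial ring.
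\end{abstract}

\noindent\textit{Key words:} subdivision algebra; Orlik--Terao algebras; broken circuits; convex geometries

\tableofcontents

\section{Introduction}

The smallest interesting case already shows what we are going to prove.

\begin{Example}\label{ex.intro}
The following game is described in \cite{Gr}. A position is a polynomial in indeterminates $x_{i,j}$ with $1\le i<j\le n$. A move picks a monomial of this polynomial and a divisor $x_{i,j}x_{j,k}$ of it, and replaces this divisor by $x_{i,k}(x_{i,j}+x_{j,k}+\beta)+\alpha$. Play continues as long as there is a move.

Take $n=4$ and $\alpha=\beta=0$, and start at $x_{1,3}x_{2,3}x_{3,4}$. There are two ways to play:
\begin{align*}
x_{1,3}x_{2,3}x_{3,4}&\mapsto x_{1,3}x_{2,4}(x_{2,3}+x_{3,4})\mapsto x_{1,3}x_{2,3}x_{2,4}+x_{1,4}x_{2,4}(x_{1,3}+x_{3,4}),\\
x_{1,3}x_{2,3}x_{3,4}&\mapsto x_{2,3}x_{1,4}(x_{1,3}+x_{3,4})\mapsto x_{1,3}x_{1,4}x_{2,3}+x_{1,4}x_{2,4}(x_{2,3}+x_{3,4}).
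\end{align*}
The outcomes differ by
\[
x_{1,3}x_{2,4}(x_{1,4}+x_{2,3})-x_{1,4}x_{2,3}(x_{1,3}+x_{2,4}).
\]
This cubic vanishes under $x_{i,j}\mapsto t_i$. It also vanishes under $x_{i,j}\mapsto 1/(a_i+b_j)$, for independent indeterminates $a_i$ and $b_j$, because it expresses the equation $1/x_{1,3}+1/x_{2,4}=1/x_{1,4}+1/x_{2,3}$.

We shall see that, for every $n$ and every starting position, such cubics account for the whole ambiguity of the game. Thus the second substitution always gives a well-defined result, and it retains all the information that a substitution with this property can retain.
\end{Example}

The moves are the defining relations of the \emph{subdivision algebra} $\X/\J$. M\'esz\'aros \cite{Me} introduced this algebra for $\alpha=0$ in order to subdivide root polytopes; the parameter $\alpha$ comes from work of Kirillov \cite{Ki}. Escobar and M\'esz\'aros \cite{EM} used the substitution $x_{i,j}\mapsto t_i$ to compute Grothendieck polynomials, and M\'esz\'aros conjectured that it makes the outcome of the game unique. M\'esz\'aros and St.~Dizier \cite[Theorem~A]{MS} proved this for $\alpha=0$ and monomial starting positions. Independently, Grinberg \cite[Theorem~2.7]{Gr} proved it in general, for congruence modulo $\J$ and over any commutative ring. To our knowledge, his is the strongest result of this kind so far. He asked whether it extends to Orlik--Terao algebras, and whether these admit a corresponding two-parameter deformation \cite[Question~5.6]{Gr}.

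We strengthen Grinberg's theorem in two ways. Theorem~\ref{thm.A} replaces his invariant by a complete one, and classifies all invariant substitutions. Theorem~\ref{thm.free} gives such a classification for the Orlik--Terao algebra of every real hyperplane arrangement, and for all $\alpha$ and $\beta$ when the arrangement is unimodular. Both follow from Theorem~\ref{thm.gen}, in which the ``reduced'' monomials are prescribed by a simplicial complex satisfying a homological condition. For $\alpha=\beta=0$, Theorem~\ref{thm.iff} gives a necessary and sufficient condition that covers all complexes.

Section~\ref{sec.cons} contains consequences, including a positive answer to \cite[Question~5.1]{Gr} and analogues for the algebras of Arnold and of Gelfand and Varchenko. Section~\ref{sec.further} shows that the hypothesis of unimodularity cannot be dropped from the deformation.

\subsection{Remark on earlier work}

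Several ingredients are known. The broken circuit basis of the Orlik--Terao algebra \cite{OT,Te} is due to Proudfoot and Speyer \cite[Theorem~4]{PS}. For $\alpha=0$, our deformation is that of McBreen and Proudfoot \cite[Appendix~A.2]{MP}, up to sign conventions. Our map $A_E$ is modelled on Grinberg's map $A$. Proposition~\ref{prop.split} extends to subcomplexes, and to all characteristics, the theorem of Brion and Vergne \cite[Theorem~1]{BV} that simple fractions are free generators under differentiation. Free sets come from the theory of convex geometries \cite{EJ}, and the contractibility of the complex they form is known \cite{ER,ERW}. Dohmen and Trinks \cite{DT} extended Whitney's broken circuit theorem to free sets; their result is a numerical counterpart of Theorem~\ref{thm.free}. Bj\"orner and Ziegler \cite{BZ} studied generalizations of the broken circuit complex that give bases of the Orlik--Solomon algebra. Our complexes may have dependent faces, and the point is to find the relations that result. We include proofs of those parts of the cited results that we need.

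\section{Definitions and results}

Throughout, $\kk$ is a commutative ring and $\alpha,\beta\in\kk$. All algebras and their homomorphisms are over $\kk$.

\subsection{The subdivision algebra}

\begin{Definition}
Fix $n\ge1$, and let $\X=\kk[x_{i,j}\mid 1\le i<j\le n]$. Let $\J$ be the ideal generated by the polynomials
\[
x_{i,j}x_{j,k}-x_{i,k}(x_{i,j}+x_{j,k}+\beta)-\alpha\qquad(i<j<k).
\]
A polynomial is \emph{pathless} if none of its monomials is divisible by a product $x_{i,j}x_{j,k}$. An algebra homomorphism $\varphi$ defined on $\X$ is \emph{invariant} if $\varphi(q)=\varphi(q')$ for all pathless $q,q'$ with $q\equiv q'\bmod\J$.
\end{Definition}

Grinberg's theorem says that the homomorphism $D\colon x_{i,j}\mapsto t_i$ is invariant.

\begin{Definition}
For $1\le a<b<c<d\le n$, set
\[
R_{a,b,c,d}=(x_{a,c}x_{b,d}-\alpha)(x_{a,d}+x_{b,c}+\beta)-(x_{a,d}x_{b,c}-\alpha)(x_{a,c}+x_{b,d}+\beta).
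\]
Let $\I$ be the ideal generated by these cubics. Let $\mathcal T$ be the localization of the polynomial ring $\kk[t_1,\dots,t_{n-1},u_2,\dots,u_n]$ at the elements $t_i+u_j+\beta$ with $i<j$. Define an algebra homomorphism $\hD\colon\X\to\mathcal T$ by
\[
\hD(x_{i,j})=\frac{t_iu_j-\alpha}{t_i+u_j+\beta}.
\]
\end{Definition}

\begin{Theorem}\label{thm.A}\leavevmode
\begin{enumerate}
\item[\rm(a)] The kernel of $\hD$ is $\I$.
\item[\rm(b)] Two pathless polynomials $q,q'$ are congruent modulo $\J$ if and only if $\hD(q)=\hD(q')$. In this case, $q-q'$ is a $\kk$-linear combination of products $\m R_{a,b,c,d}$, where $\m$ is a monomial such that $\m x_{a,c}x_{a,d}x_{b,c}x_{b,d}$ is pathless.
\item[\rm(c)] For an algebra homomorphism $\varphi$ defined on $\X$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\varphi$ is invariant;
\item[\rm(ii)] any two outcomes of the game that arise from the same monomial have the same image under $\varphi$;
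\item[\rm(iii)] $\varphi(R_{a,b,c,d})=0$ for all $a<b<c<d$;
\item[\rm(iv)] $\varphi$ factors through $\hD\colon\X\to\hD(\X)$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

The map $D$ sends both halves of $R_{a,b,c,d}$ to $(t_at_b-\alpha)(t_a+t_b+\beta)$, so Grinberg's theorem is a special case of (c). Informally, $D$ is the limit of $\hD$ as all $u_j\to\infty$. For $n\ge3$, neither map annihilates $\J$, so neither is preserved by the individual moves.

\subsection{Orlik--Terao algebras}

\begin{Definition}
A \emph{configuration} is a finite family $(v_e)_{e\in E}$ of nonzero vectors in $\kk_0^\ell$, of one of the following two types:
\begin{enumerate}
\item[(F)] $\kk_0=\kk$ is a field, and $\alpha=\beta=0$.
\item[(U)] $\kk_0=\mathbb Z$, and the $v_e$ are the columns of a totally unimodular matrix (all its minors are $0$ or $\pm1$). Here $\kk$, $\alpha$ and $\beta$ are arbitrary.
\end{enumerate}
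Circuits, flats, bases, the rank $\rk$ and the closure $\cl$ refer to the matroid of linear dependence, taken over $\mathbb Q$ in type (U). Each circuit $C$ carries a dependence $\sum_{e\in C}\gamma_ev_e=0$ whose coefficients are units of $\kk_0$, and we fix one.
\end{Definition}

\begin{Definition}\label{def.f}
Let $\X_E=\kk[x_e\mid e\in E]$, and write $x_S=\prod_{e\in S}x_e$. For a circuit $C$, set
\[
f_C^0=\sum_{e\in C}\gamma_e\,x_{C\setminus e}.
\]
In type (F), let $f_C=f_C^0$. In type (U), adjoin an element $\theta$ subject to $\theta^2=\beta\theta-\alpha$, and set $\bar\theta=\beta-\theta$. Let $f_C\in\X_E$ be the coefficient of $\theta$ in
\begin{equation}\label{eq.f}
\prod_{e\in C,\ \gamma_e=1}(x_e+\theta)\prod_{e\in C,\ \gamma_e=-1}(x_e+\bar\theta)\ \in\ \X_E\oplus\X_E\,\theta .
\end{equation}
Let $\J_E$ be the ideal generated by the $f_C$, and $\J_E^0$ the ideal generated by the $f_C^0$.
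\end{Definition}

In type (F), $\X_E/\J_E$ is the Orlik--Terao algebra. In type (U), $f_C$ is $f_C^0$ plus a linear combination of monomials $x_S$ with $S\subseteq C$ and $|S|\le|C|-2$, and $f_C=f_C^0$ if $\alpha=\beta=0$. Negating the dependence negates $f_C$. We shall see that the vectors $\varepsilon_j-\varepsilon_i$ with $i<j$ give $\X/\J$, where the $\varepsilon_i$ are the standard basis vectors.

\begin{Definition}
Let $\Delta$ be a simplicial complex on $E$, that is, a nonempty family of subsets of $E$ closed under taking subsets. For $S\subseteq E$, let $\Delta|_S=\{T\in\Delta\mid T\subseteq S\}$.
\begin{enumerate}
\item[(a)] The \emph{support} $\supp\m$ of a monomial $\m$ is the set of all $e$ with $x_e\mid\m$. Let $\PP(\Delta)$ be the span of the monomials whose support lies in $\Delta$. Its elements are called \emph{reduced}.
\item[(b)] A \emph{local relation} is a product $\m f_C$ with $\supp\m\cup C\in\Delta$. Let $\LL(\Delta)$ be the span of the local relations, so that $\LL(\Delta)\subseteq\PP(\Delta)\cap\J_E$.
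\item[(c)] An algebra homomorphism defined on $\X_E$ is \emph{$\Delta$-invariant} if it takes equal values on any two reduced polynomials that are congruent modulo $\J_E$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thm.gen}
Let $\Delta$ be a simplicial complex on the index set $E$ of a configuration. Assume that
\begin{equation}\label{eq.H}
\widetilde H_{r-2}(\Delta|_F;\kk)=\widetilde H_{r-1}(\Delta|_F;\kk)=0\qquad\text{for every flat $F$ of rank $r\ge1$.}
\end{equation}
Then:
\begin{enumerate}
\item[\rm(a)] Every polynomial is congruent modulo $\J_E$ to a reduced one.
\item[\rm(b)] We have $\PP(\Delta)\cap\J_E=\LL(\Delta)$.
\item[\rm(c)] An algebra homomorphism $\varphi$ is $\Delta$-invariant if and only if $\varphi(f_C)=0$ for every circuit $C\in\Delta$.
\end{enumerate}
\end{Theorem}

We use the convention that $\widetilde H_{-1}$ vanishes exactly when the complex has a vertex. Next we define the complex that generalizes pathlessness.

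\begin{Definition}
Consider a configuration of type (U), or of type (F) with $\kk\subseteq\mathbb R$. It is \emph{pointed} if no two $v_e$ are proportional and some real linear functional is positive on all of them. For $S\subseteq E$, let $\cone(S)$ be the set of nonnegative real combinations of the $v_e$ with $e\in S$. The set $S$ is \emph{convex} if it contains every $e$ with $v_e\in\cone(S)$. It is \emph{free} if all its subsets are convex.
\end{Definition}

Every central real hyperplane arrangement gives a pointed configuration: choose a chamber, and take the normal vectors pointing towards it. The analogue of the game is as follows. If $C$ is a circuit and $v_e$ is a positive combination of the other vectors of $C$, then a move uses $f_C$ to eliminate a divisor $x_{C\setminus e}$. By Carath\'eodory's theorem, a monomial admits no move exactly when its support is free.

\begin{Theorem}\label{thm.free}
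The complex of free sets of any pointed configuration satisfies \eqref{eq.H}. Hence all conclusions of Theorem~{\rm\ref{thm.gen}} hold for it.
\end{Theorem}

In this generality, even part (a) is not a matter of decreasing weights. For four vectors in a half-plane, numbered by slope, a move on $x_1x_2x_4$ produces a term $x_1x_3x_4$, and a move on $x_1x_3x_4$ produces a term $x_1x_2x_4$ again.

Finally, we state the exact criterion.

\begin{Definition}
Fix a linear order on $E$. The chains of $\Delta$ are the $\kk$-linear combinations of symbols $[\sigma]$ with $\sigma\in\Delta$, including $[\varnothing]$. For $\sigma=\{e_0<\dots<e_s\}$, set $\partial[\sigma]=\sum_i(-1)^i[\sigma\setminus e_i]$.

Let $F$ be a flat of rank $r$. For a chain consisting of $r$-element subsets of $F$, let $\pi_F$ discard all terms that are not bases of $F$. Let $W_F(\Delta)$ be the $\kk$-module generated by the $[B]$, where $B\in\Delta$ is a basis of $F$, subject to
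\[
\pi_F\partial[\sigma]=0\qquad\text{for all $\sigma\in\Delta|_F$ with $|\sigma|=r+1$.}
\]
Let $\iota_F\colon W_F(\Delta)\to W_F(2^E)$ be the map induced by the inclusion of $\Delta$ into the full simplex $2^E$.
\end{Definition}

\begin{Theorem}\label{thm.iff}
Let $\alpha=\beta=0$, and let $\Delta$ be any simplicial complex on $E$. Conclusion {\rm(a)} of Theorem~{\rm\ref{thm.gen}} holds if and only if all $\iota_F$ are surjective. Conclusion {\rm(b)} holds if and only if all $\iota_F$ are injective.
\end{Theorem}

\section{The proof}

\subsection{Preliminaries}

The argument has four steps.
\begin{itemize}
\item We find a basis of $\X_E/\J_E$ that does not depend on $\alpha$ and $\beta$ (Proposition~\ref{prop.nbc}). This reduces Theorem~\ref{thm.gen} to the case $\alpha=\beta=0$.
\item In that case, we split $\PP(\Delta)/\LL(\Delta)$ into copies of the $W_F(\Delta)$ (Proposition~\ref{prop.split}).
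\item We show that \eqref{eq.H} makes all $\iota_F$ bijective (Proposition~\ref{prop.carrier}).
\item We verify \eqref{eq.H} for free sets, and specialize to the subdivision algebra.
\end{itemize}

We shall use two elementary facts. First, in type (U), reducing the $v_e$ modulo a prime does not change the matroid. Second, in both types, every basis of a flat $F$ is a $\kk_0$-basis of the module $\Lambda_F$ spanned by the $v_e$ with $e\in F$. The second fact holds because the circuit dependences have unit coefficients.

\subsection{Broken circuits and the homomorphism $A_E$}

Fix a linear order on $E$. A \emph{broken circuit} is a set $C\setminus\min C$, where $C$ is a circuit. A set is \emph{nbc} if it contains no broken circuit; such a set is independent. A monomial is \emph{nbc} if its support is. A set $\mathcal C$ of circuits is \emph{sufficient} if every broken circuit contains $C\setminus\min C$ for some $C\in\mathcal C$.

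\begin{Lemma}\label{lem.straighten}
Let $\mathcal C$ be sufficient. Modulo the $f_C$ with $C\in\mathcal C$, every $p\in\X_E$ is congruent to a linear combination of nbc monomials of degree at most $\deg p$.
\end{Lemma}

\begin{proof}
Give $x_e$ the weight $i$ if $e$ is the $i$-th element of $E$, and extend additively to monomials. In $f_C$, the monomial $x_{C\setminus\min C}$ has a unit coefficient. All other monomials of $f_C$ have smaller weight and no larger degree. A monomial that is not nbc is divisible by $x_{C\setminus\min C}$ for some $C\in\mathcal C$, so we can rewrite it using $f_C$ and induct on the weight.
\end{proof}

Let $y_1,\dots,y_\ell$ be indeterminates, and let $L_e=\sum_i(v_e)_iy_i$. The next lemma is part of \cite[Theorem~4]{PS}.

\begin{Lemma}\label{lem.indep}
For any finite family of nonzero linear forms $L_e$ over a field, the rational functions $\prod_eL_e^{-m_e}$, where $\prod_ex_e^{m_e}$ runs over the nbc monomials, are linearly independent.
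\end{Lemma}

\begin{proof}
We induct on $|E|$, the empty case being trivial. Suppose there is a nontrivial relation. Let $z=\max E$, and let $j$ be the largest exponent of $x_z$ occurring in the relation. If $j=0$, the induction hypothesis for $E\setminus z$ is contradicted.

Let $j>0$. Then $\{z\}$ is not a broken circuit, so no other form is proportional to $L_z$. Multiply the relation by $L_z^j$, and restrict to the hyperplane $L_z=0$. This gives a nontrivial relation among the restricted forms, indexed by the monomials $\m/x_z^j$ for those $\m$ in which $x_z$ has exponent $j$. If $C$ is a circuit of the restricted forms, then $C$ or $C\cup z$ is a circuit of the original ones, with the same minimum. Hence these monomials $\m/x_z^j$ are nbc for the restricted forms. This again contradicts the induction hypothesis.
\end{proof}

\begin{Definition}
Let $\mathcal Q$ be the total ring of fractions of $\kk[[y_1,\dots,y_\ell]]$. We define an algebra homomorphism $A_E\colon\X_E\to\mathcal Q$. In type (F), let $A_E(x_e)=1/L_e$. In type (U), write
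\[
U_e=\prod_{i=1}^{\ell}(1+y_i\theta)^{(v_e)_i}=g_e+h_e\theta\qquad\text{with } g_e,h_e\in\kk[[y_1,\dots,y_\ell]],
\]
and let $A_E(x_e)=g_e/h_e$.
\end{Definition}

Here $g_e$ has constant term $1$, and $h_e$ is $L_e$ plus terms of higher degree. Since $L_e$ has a coefficient $\pm1$, neither $L_e$ nor $h_e$ is a zero divisor. Thus $A_E$ is well-defined.

\begin{Proposition}\label{prop.nbc}\leavevmode
\begin{enumerate}
\item[\rm(a)] The nbc monomials form a basis of $\X_E/\J_E$, and $\ker A_E=\J_E$.
\item[\rm(b)] If $\mathcal C$ is sufficient, then the $f_C$ with $C\in\mathcal C$ generate $\J_E$.
\item[\rm(c)] The top-degree component of any nonzero $p\in\J_E$ lies in $\J_E^0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first show that $A_E(f_C)=0$. In type (F), this is the dependence $\sum\gamma_eL_e=0$ divided by $\prod_{e\in C}L_e$. In type (U), a bar will denote the conjugation $\theta\mapsto\bar\theta$. We have
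\[
A_E(x_e)+\theta=\frac{1}{h_e}\,U_e,\qquad A_E(x_e)+\bar\theta=\frac{U_e\overline{U_e}}{h_e}\,U_e^{-1},
\]
and both fractions lie in $\mathcal Q$. So the image of \eqref{eq.f} is an element of $\mathcal Q$ times $\prod_{e\in C}U_e^{\gamma_e}=1$. Its coefficient of $\theta$ is therefore $0$.

Next we show that the images of the nbc monomials under $A_E$ are linearly independent. In type (F), this is Lemma~\ref{lem.indep}. In type (U), let $p=\sum_m c_m\prod_ex_e^{m_e}$ be a combination of nbc monomials that has degree $N$ and satisfies $A_E(p)=0$. The component of degree $N|E|-N$ in the power series $A_E(p)\prod_eh_e^N$ is
\[
\sum_{|m|=N}c_m\prod_eL_e^{N-m_e}.
\]
The products in this sum are integer polynomials. By Lemma~\ref{lem.indep}, they are linearly independent modulo every prime. Hence they form a basis of a direct summand of the group of integer forms of that degree, and so they remain independent over $\kk$. Thus $c_m=0$ whenever $|m|=N$, a contradiction.

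Together with Lemma~\ref{lem.straighten}, these two facts prove (a) and (b).

For (c), let $N=\deg p$. Apply Lemma~\ref{lem.straighten} with $\alpha=\beta=0$ to write the top component of $p$ as $p'+\sum c\,\m f_C^0$, where $p'$ is a combination of nbc monomials and all terms have degree $N$. Then $p-\sum c\,\m f_C$ lies in $\J_E$ and equals $p'$ plus terms of lower degree. By Lemma~\ref{lem.straighten}, these terms are congruent to a combination of nbc monomials of degree less than $N$. So $p'=0$ by (a).
\end{proof}

\subsection{Splitting by flats}

In this subsection, $\alpha=\beta=0$. Set $M(\Delta)=\PP(\Delta)/\LL(\Delta)$. For $T\subseteq E$, the module $M(2^T)$ is the algebra $\X_T/\J_T$ of the subconfiguration $(v_e)_{e\in T}$. Set
\[
W(\Delta)=\bigoplus_{F\text{ flat}}\ \bigoplus_{\mu\in\mathbb N^{\rk F}}W_F(\Delta),\qquad \mathbb N=\{0,1,2,\dots\}.
\]

\begin{Proposition}\label{prop.split}
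There are isomorphisms $\Psi_\Delta\colon W(\Delta)\to M(\Delta)$, one for each simplicial complex $\Delta$ on $E$, that commute with the maps induced by inclusions of complexes.
\end{Proposition}

\begin{proof}
\emph{Step 1: the definition.} For each flat $F$, say of rank $r$, fix an identification of $\Lambda_F$ with $\kk_0^r$. Take indeterminates $\lambda_1,\dots,\lambda_r$, and set $\lambda(v)=\sum_i\lambda_iv_i$ for $v\in\kk_0^r$. For an $r$-element subset $B\subseteq F$, let $\det B$ be the determinant of its vectors, listed in increasing order of their indices. This is a unit of $\kk_0$ if $B$ is a basis of $F$, and is $0$ otherwise. Set
\[
\Phi_F[B]=\det B\cdot\prod_{e\in B}\frac{x_e}{1-\lambda(v_e)x_e}\ \in\ \X_E[[\lambda_1,\dots,\lambda_r]],
\]
and extend $\Phi_F$ linearly. We let $\Psi_\Delta$ send the generator $[B]$ of the summand indexed by $(F,\mu)$ to the class of the coefficient of $\lambda^\mu$ in $\Phi_F[B]$.

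We must check the relations of $W_F(\Delta)$. Let $\sigma=\{e_0<\dots<e_r\}\in\Delta|_F$. If $\sigma$ does not span $F$, its relation is trivial. Otherwise, $\sigma$ contains a unique circuit $C$. Set $\delta_{e_i}=(-1)^i\det(\sigma\setminus e_i)$. Cramer's rule gives $\sum_{e\in\sigma}\delta_ev_e=0$. Hence there is a unit $\kappa$ such that $\delta_e=\kappa\gamma_e$ for $e\in C$, while $\delta_e=0$ for $e\notin C$. Therefore
\begin{align*}
\Phi_F\bigl(\pi_F\partial[\sigma]\bigr)\prod_{e\in\sigma}\bigl(1-\lambda(v_e)x_e\bigr)
&=\sum_{e\in\sigma}\delta_e\,x_{\sigma\setminus e}\bigl(1-\lambda(v_e)x_e\bigr)\\
&=\kappa\,x_{\sigma\setminus C}f_C-x_\sigma\,\lambda\Bigl(\sum_{e\in\sigma}\delta_ev_e\Bigr)
=\kappa\,x_{\sigma\setminus C}f_C.
\end{align*}
So every coefficient of $\Phi_F(\pi_F\partial[\sigma])$ is a combination of products $\m f_C$ with $\supp\m\subseteq\sigma$. These are local relations. Thus $\Psi_\Delta$ is well-defined, and it visibly commutes with inclusions.

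\emph{Step 2: the case $\Delta=2^T$.} In this step, ``nbc'' refers to the subconfiguration $T$. Suppose that a basis $B\subseteq T$ of $F$ contains $C\setminus\min C$ for a circuit $C\subseteq T$. Then $\sigma=B\cup\min C$ is an $(r+1)$-element subset of $F\cap T$. Its relation expresses $[B]$ through the bases $\sigma\setminus e$ with $e\in C\setminus\min C$, which have smaller weight. Hence $W_F(2^T)$ is spanned by the nbc bases of $F$ in $T$.

Fix such a basis $B$ and an integer $j\ge0$. The part of $\Phi_F[B]$ of degree $j$ in the $\lambda_i$ is
\[
\det B\cdot x_B\sum_{m\in\mathbb N^B,\ |m|=j}\ \prod_{e\in B}x_e^{m_e}\prod_{e\in B}\lambda(v_e)^{m_e}.
\]
The $v_e$ with $e\in B$ form a basis of $\kk_0^r$. So the products $\prod_e\lambda(v_e)^{m_e}$ form a basis of the forms of degree $j$ in the $\lambda_i$. Consequently, the coefficients of the $\lambda^\mu$ with $|\mu|=j$ form a basis of the span of the monomials of degree $r+j$ with support $B$.

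Each nbc subset of $T$ is a basis of exactly one flat. By Proposition~\ref{prop.nbc}(a), applied to $T$, the map $\Psi_{2^T}$ thus sends a spanning family of $W(2^T)$ to a basis of $M(2^T)$. So it is bijective.

\emph{Step 3: the general case.} For $T\in\Delta$, let $\Theta_T$ be the composite
\[
\X_T\longrightarrow M(2^T)\xrightarrow{\ \Psi_{2^T}^{-1}\ }W(2^T)\longrightarrow W(\Delta).
\]
If $T\subseteq T'\in\Delta$, then $\Theta_{T'}$ restricts to $\Theta_T$, since $\Psi$ commutes with inclusions. Hence the linear map $\Theta\colon\PP(\Delta)\to W(\Delta)$ given by $\Theta(\m)=\Theta_{\supp\m}(\m)$ agrees with $\Theta_T$ on $\X_T$ for every $T\in\Delta$. It kills each local relation $\m f_C$, as we see by taking $T=\supp\m\cup C$. So it descends to $M(\Delta)$. Every generator of $W(\Delta)$, and every monomial of $M(\Delta)$, comes from some simplex $2^T\subseteq\Delta$. Thus the resulting map is inverse to $\Psi_\Delta$.
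\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.iff}]
Conclusions (a) and (b) say, respectively, that the map $M(\Delta)\to M(2^E)=\X_E/\J_E$ is surjective and that it is injective. By Proposition~\ref{prop.split}, this map is a direct sum of copies of the $\iota_F$, and each $\iota_F$ occurs.
\end{proof}

\subsection{A retraction carried by the flats}

The next proof uses the classical method of acyclic carriers.

\begin{Proposition}\label{prop.carrier}
If \eqref{eq.H} holds, then every $\iota_F$ is bijective.
\end{Proposition}

\begin{proof}
Call $\sigma\subseteq E$ \emph{small} if $|\sigma|\le\rk\sigma+1$. Subsets of small sets are small. For each small $\sigma$, we construct a chain $\rho[\sigma]$ of $\Delta|_{\cl\sigma}$, consisting of sets of size $|\sigma|$, such that $\partial\rho[\sigma]=\rho\partial[\sigma]$. We do so by induction on $|\sigma|$, extending $\rho$ linearly.

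If $\sigma\in\Delta$, set $\rho[\sigma]=[\sigma]$. Otherwise $\sigma\ne\varnothing$, so $r=\rk\sigma\ge1$. The chain $\rho\partial[\sigma]$ is then a cycle of $\Delta|_{\cl\sigma}$ of dimension $|\sigma|-2\in\{r-2,r-1\}$. By \eqref{eq.H}, it is the boundary of some chain, which we take as $\rho[\sigma]$.

Now fix a flat $F$ of rank $r$. The case $r=0$ is trivial, so let $r\ge1$. If an $r$-element subset $\tau\subseteq F$ is small but not a basis of $F$, then $\rho[\tau]$ lies in a smaller flat, so $\pi_F\rho[\tau]=0$. Hence, for any $(r+1)$-element subset $\sigma$ spanning $F$,
\[
\pi_F\rho\bigl(\pi_F\partial[\sigma]\bigr)=\pi_F\rho\partial[\sigma]=\pi_F\partial\rho[\sigma].
\]
The right side is a combination of defining relations of $W_F(\Delta)$. So $[B]\mapsto\pi_F\rho[B]$ defines a map $\rho_F\colon W_F(2^E)\to W_F(\Delta)$. Clearly $\rho_F\iota_F=\mathrm{id}$.

For the other composite, we construct, for each independent $\sigma$, a chain $\eta[\sigma]$ of the simplex $2^{\cl\sigma}$, consisting of sets of size $|\sigma|+1$, such that
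\begin{equation}\label{eq.htpy}
\partial\eta[\sigma]=[\sigma]-\rho[\sigma]-\eta\partial[\sigma].
\end{equation}
Start with $\eta[\varnothing]=0$. For $\sigma\ne\varnothing$, the induction hypothesis gives $\partial\eta\partial[\sigma]=\partial[\sigma]-\rho\partial[\sigma]$, so the right side of \eqref{eq.htpy} is a cycle. It is a boundary because a nonempty simplex is acyclic.

If $B$ is a basis of $F$, then all terms of $\eta\partial[B]$ lie in smaller flats. Applying $\pi_F$ to \eqref{eq.htpy} gives $[B]-\pi_F\rho[B]=\pi_F\partial\eta[B]$, which is $0$ in $W_F(2^E)$. Thus $\iota_F\rho_F=\mathrm{id}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm.gen} and \ref{thm.free}}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
For $\alpha=\beta=0$, parts (a) and (b) follow from Theorem~\ref{thm.iff} and Proposition~\ref{prop.carrier}. We pass to arbitrary $\alpha$ and $\beta$ by induction on the degree.

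(a) Let $p$ have degree $N$. By the homogeneous case, its top component is $q+\sum c\,\m f_C^0$, where $q$ is reduced and all terms have degree $N$. Then $p-q-\sum c\,\m f_C$ has smaller degree, and the induction hypothesis applies.

(b) Let $q\in\PP(\Delta)\cap\J_E$ have degree $N$. Its top component is reduced, and lies in $\J_E^0$ by Proposition~\ref{prop.nbc}(c). By the homogeneous case, it equals $\sum c\,\m f_C^0$, where each term has degree $N$ and satisfies $\supp\m\cup C\in\Delta$. Then $q-\sum c\,\m f_C$ lies in $\PP(\Delta)\cap\J_E$ and has smaller degree.

(c) A homomorphism is $\Delta$-invariant exactly when it kills $\PP(\Delta)\cap\J_E$. By (b), this module is spanned by multiples of the $f_C$ with $C\in\Delta$, and it contains these $f_C$ themselves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.free}]
Let $\Delta$ be the complex of free sets. Flats are convex. So it suffices to show that $\Delta|_S$ is acyclic for every nonempty convex set $S$. We induct on $|S|$.

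Let $V=\{e\in S\mid v_e\notin\cone(S\setminus e)\}$. As the configuration is pointed, $V$ indexes the extreme rays of $\cone(S)$, and $\cone(V)=\cone(S)$. For $e\in V$, the set $S\setminus e$ is convex. Intersections of convex sets are convex, so $S\setminus V'$ is convex for every $V'\subseteq V$.

If $V=S$, then $S$ is free, and $\Delta|_S$ is a nonempty simplex. If $V\ne S$, then $V$ is not convex, so no free set contains $V$. Hence
\[
\Delta|_S=\bigcup_{e\in V}\Delta|_{S\setminus e}.
\]
The intersection of the complexes indexed by a nonempty $V'\subseteq V$ is $\Delta|_{S\setminus V'}$. This is acyclic by induction, since $S\setminus V'$ is convex and contains $S\setminus V\ne\varnothing$. By repeated use of the Mayer--Vietoris sequence, the union is acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{thm.A}}

We regard a pair $(i,j)$ with $i<j$ as an edge with \emph{tail} $i$ and \emph{head} $j$. We use two configurations indexed by these edges:
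\[
K\colon\ v_{i,j}=\varepsilon_j-\varepsilon_i,\qquad\qquad \Gamma\colon\ v_{i,j}=\varepsilon_i+\varepsilon'_j .
\]
Here the $\varepsilon_i$ and the $\varepsilon_j'$ together form a basis. Thus $K$ comes from the complete graph, and $\Gamma$ from the bipartite graph that joins $i$ to $j'$ whenever $i<j$. Both are of type (U), and their circuits are the cycles of these graphs. We write $\J_K$, $\J_\Gamma$, $A_K$, $A_\Gamma$ for their ideals and homomorphisms. The computations below rest on the identity
\begin{equation}\label{eq.law}
(x+\theta)(y+\theta)=(xy-\alpha)+(x+y+\beta)\theta
\end{equation}
and on the fact that the coefficient of $\theta$ in $(g+h\theta)(g'+h'\bar\theta)$ is $hg'-gh'$.

\begin{Lemma}\label{lem.two}
We have $\J_K=\J$ and $\J_\Gamma=\I\subseteq\J$.
\end{Lemma}

\begin{proof}
By \eqref{eq.law}, the polynomials $f_C$ of the triangles of $K$ are the generators of $\J$, up to sign. Order the edges so that those with larger tail come first. The broken circuit of the triangle $i<j<k$ is then $\{(i,j),(i,k)\}$. In any cycle, the two edges at the smallest vertex have a smaller tail than all the others, so they belong to the broken circuit. Hence the triangles are sufficient, and $\J_K=\J$ by Proposition~\ref{prop.nbc}(b).

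The $4$-cycles of $\Gamma$ are the sets $\{(a,c),(a,d),(b,c),(b,d)\}$ with $a<b<c<d$. Each is also a circuit of $K$, with the same dependence, and \eqref{eq.law} gives $f_C=\pm R_{a,b,c,d}$. Thus $\I\subseteq\J_\Gamma$ and $\I\subseteq\J$.

Now order the edges by increasing tail, and edges with equal tails by decreasing head. The broken circuit of the above $4$-cycle is
\begin{equation}\label{eq.zig}
\{(a,c),(b,c),(b,d)\}.
\end{equation}
Let $C$ be any cycle of $\Gamma$, and let $c$ be its smallest head. It has two edges $(a,c)$ and $(b,c)$ with $a<b$, and a further edge $(b,d)$ with $d>c$. The first edge of $C$ does not have tail $b$, because $a<b$. It is not $(a,c)$ either, because the other edge of $C$ with tail $a$ has a larger head. So the broken circuit of $C$ contains \eqref{eq.zig}. Hence the $4$-cycles are sufficient, and $\J_\Gamma=\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
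(a) Let $y_i$ and $y'_j$ be the indeterminates corresponding to $\varepsilon_i$ and $\varepsilon_j'$. For $\Gamma$, we have $U_{i,j}=(1+y_i\theta)(1+y_j'\theta)$, so
\[
A_\Gamma(x_{i,j})=\frac{1-\alpha y_iy_j'}{y_i+y_j'+\beta y_iy_j'}.
\]
The substitution $t_i\mapsto1/y_i$, $u_j\mapsto1/y'_j$ is injective on polynomials and sends each $t_i+u_j+\beta$ with $i<j$ to a unit of $\mathcal Q$. So it embeds $\mathcal T$ into $\mathcal Q$. It turns $\hD$ into $A_\Gamma$. Thus $\ker\hD=\J_\Gamma=\I$, by Proposition~\ref{prop.nbc}(a) and Lemma~\ref{lem.two}.

(b) The configuration $K$ is pointed, as the functional $\varepsilon_i\mapsto i$ shows. The vector $v_{i,k}$ lies in $\cone(S)$ exactly when $S$ contains a directed path from $i$ to $k$. Hence $S$ is free exactly when it contains no two edges $(i,j)$ and $(j,k)$. In other words, ``reduced'' means ``pathless''.

In a free cycle $C$ of $K$, each vertex is the tail of both its edges or the head of both. So $C$ is also a cycle of $\Gamma$, with the same alternating dependence, and $f_C\in\J_\Gamma=\I$. By Theorem~\ref{thm.free}, every pathless element of $\J$ therefore lies in $\I$. Conversely, $\I\subseteq\J$. Together with (a), this proves the first claim.

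For the second claim, let $p\in\I$ be pathless. Straighten $p$ as in Lemma~\ref{lem.straighten}, using the $4$-cycles of $\Gamma$ and the order that gives \eqref{eq.zig}. If $\m x_{a,c}x_{b,c}x_{b,d}$ is pathless, then so is $\m x_{a,c}x_{a,d}x_{b,c}x_{b,d}$, since the new edge introduces no new tail or head. So each step subtracts a multiple of a product $\m R_{a,b,c,d}$ of the required form, and the polynomial stays pathless. We end with an element of $\J_\Gamma$ that is a combination of nbc monomials of $\Gamma$. It is $0$ by Proposition~\ref{prop.nbc}(a).

(c) Part (a) gives (iii)$\Leftrightarrow$(iv), and part (b) gives (iv)$\Rightarrow$(i). Moves preserve the class modulo $\J$, so (i)$\Rightarrow$(ii). Finally, the two plays of Example~\ref{ex.intro}, carried out from $x_{a,c}x_{b,c}x_{c,d}$ for general $\alpha$ and $\beta$, end at
\begin{gather*}
x_{a,c}x_{b,d}(x_{b,c}+\beta)+\alpha x_{a,c}+x_{b,d}\bigl(x_{a,d}(x_{a,c}+x_{c,d}+\beta)+\alpha\bigr),\\
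x_{a,d}x_{b,c}(x_{a,c}+\beta)+\alpha x_{b,c}+x_{a,d}\bigl(x_{b,d}(x_{b,c}+x_{c,d}+\beta)+\alpha\bigr).
\end{gather*}
Their difference is $R_{a,b,c,d}$. This proves (ii)$\Rightarrow$(iii).
\end{proof}

\section{A pathless basis and other consequences}\label{sec.cons}

\subsection{A basis and an embedding of $\X/\J$}

One additional move, given by the cubics, makes the outcome of the game unique.

\begin{Corollary}
The pathless monomials that are divisible by no product $x_{a,c}x_{b,c}x_{b,d}$ with $a<b<c<d$ form a basis of $\X/\J$.
\end{Corollary}

\begin{proof}
Pathless monomials span $\X/\J$ by Theorem~\ref{thm.free}. The straightening in the proof of Theorem~\ref{thm.A}(b) rewrites each of them, modulo $\I\subseteq\J$, in terms of the listed ones. The listed monomials are nbc for $\Gamma$, hence independent modulo $\I$. Being pathless, they are then independent modulo $\J$, by Theorem~\ref{thm.A}.
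\end{proof}

The following answers \cite[Question~5.1]{Gr}, whose two parts are noted there to be equivalent.

\begin{Corollary}
Let $\mathcal Q_{\mathrm{rat}}$ be the localization of $\kk[q_1,\dots,q_n]$ at the differences $q_i-q_j$ with $i<j$. The homomorphism
\[
\X\to\mathcal Q_{\mathrm{rat}},\qquad x_{i,j}\mapsto\frac{q_iq_j+\beta q_j+\alpha}{q_i-q_j},
\]
has kernel $\J$.
\end{Corollary}

\begin{proof}
Embed $\mathcal Q_{\mathrm{rat}}$ into $\mathcal Q$ by $q_i\mapsto1/y_i$. For $K$, the element $U_{i,j}=(1+y_j\theta)(1+y_i\theta)^{-1}$ is a unit of $\mathcal Q$ times
\[
(q_j+\theta)(q_i+\bar\theta)=(q_iq_j+\beta q_j+\alpha)+(q_i-q_j)\theta .
\]
So our homomorphism becomes $A_K$, whose kernel is $\J_K=\J$.
\end{proof}

\subsection{The algebras of Arnold and of Gelfand and Varchenko}

Question~5.7 of \cite{Gr} asks which algebras in a given list satisfy an analogue of the theorem on $D$. We treat the remaining commutative members of this list, and the anticommutative one.

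Set $\nu(x)=x^2+\beta x+\alpha$, and let $\mathcal Z$ be the ideal of $\X$ generated by all $\nu(x_{i,j})$. For $(\beta,\alpha)=(-1,0)$, the quotient $\X/(\J+\mathcal Z)$ is the Gelfand--Varchenko algebra \cite{VG} of the braid arrangement. For $(\beta,\alpha)=(0,0)$, it is the Artinian Orlik--Terao algebra.

\begin{Proposition}
A pathless polynomial $q$ lies in $\J+\mathcal Z$ if and only if it lies in $\I+\mathcal Z$. In that case, $D(q)$ lies in the ideal generated by the $\nu(t_i)$.
\end{Proposition}

\begin{proof}
We claim that every product $\nu(x_e)\m$ is congruent modulo $\J$ to a pathless element of $\mathcal Z$. Give $x_{i,j}$ the weight $n-j+i$, and induct on the weight of $x_e^2\m$.

If $x_e\m$ is pathless, there is nothing to do. If $\m$ is not pathless, apply a move to $\m$. In the remaining case, $\m=x_{e'}\m'$ with $\{e,e'\}=\{(i,j),(j,k)\}$ for some $i<j<k$. Write $x=x_e$, $y=x_{e'}$ and $z=x_{i,k}$. Then
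\[
\nu(x)y-\nu(x)z-\nu(z)(x+y+\beta)=(x+z+\beta)\bigl(xy-z(x+y+\beta)-\alpha\bigr)\in\J .
\]
Since $z$ has smaller weight than both $x$ and $y$, this rewrites $\nu(x)y\m'$ in terms of products of smaller weight. The claim follows.

So if $q\in\J+\mathcal Z$ is pathless, there is a pathless $q'\in\mathcal Z$ with $q-q'\in\J$. Theorem~\ref{thm.A} gives $q-q'\in\I$. The remaining assertions follow from $\I\subseteq\J$ and $D(\I)=0$.
\end{proof}

Now consider the exterior algebra on generators $\omega_e$, $e\in E$, and identify the ordered product $\omega_\sigma$ with the chain $[\sigma]$. The \emph{Orlik--Solomon ideal} is the span of the $\omega_\sigma$ and $\partial\omega_\sigma$ for all dependent $\sigma$. For $K$, the quotient is Arnold's algebra \cite{Ar}.

\begin{Proposition}
Assume \eqref{eq.H}. If a combination of the $\omega_\sigma$ with $\sigma\in\Delta$ lies in the Orlik--Solomon ideal, then it is a combination of the $\omega_\sigma$ and $\partial\omega_\sigma$ for dependent $\sigma\in\Delta$. In particular, every pathless relation in Arnold's algebra is killed by the substitution $\omega_{i,j}\mapsto\tau_i$ into an exterior algebra.
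\end{Proposition}

\begin{proof}
The chains of $\Delta$, modulo the $\omega_\sigma$ and $\partial\omega_\sigma$ for dependent $\sigma\in\Delta$, form the module $\bigoplus_FW_F(\Delta)$. For $\Delta=2^E$, this is the Orlik--Solomon algebra. So the first claim follows from Proposition~\ref{prop.carrier}. A dependent free set $\sigma$ of $K$ contains two edges with the same tail, so the substitution kills $\omega_\sigma$. It commutes with $\partial$, where $\partial\tau_i=1$, and hence kills $\partial\omega_\sigma$ too.
\end{proof}

\subsection{An example outside the unimodular case}

\begin{Example}
Take $\kk=\mathbb R$ and the positive roots $\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$ ($i<j$) of type $B_n$. Suppose that two of them have opposite signs in coordinate $i$. One is then $\varepsilon_k-\varepsilon_i$ with $k<i$, and their sum is $\varepsilon_k$, $2\varepsilon_k$ or $\varepsilon_k\pm\varepsilon_j$. This is a positive multiple of a third positive root, so the pair is not free. Hence every free set lies in a closed orthant. The map
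\[
\psi(v)=\sum_{v_i>0}v_ia_i+\sum_{v_i<0}|v_i|\,b_i
\]
agrees with a linear map on each closed orthant. So $x_v\mapsto1/\psi(v)$ kills $f_C$ for every free circuit $C$, and is invariant by Theorem~\ref{thm.free}. The same holds after setting all $b_i=0$. This yields the invariant substitution
\[
x_{\varepsilon_i}\mapsto t_i,\qquad x_{\varepsilon_i-\varepsilon_j}\mapsto t_i,\qquad x_{\varepsilon_i+\varepsilon_j}\mapsto\frac{t_it_j}{t_i+t_j},
\]
where $t_i=1/a_i$. It is a type $B$ counterpart of $D$.
\end{Example}

\section{Further questions}\label{sec.further}

\subsection{Deformations without unimodularity}

One would like to merge the types (F) and (U), and allow all $\alpha$ and $\beta$ for all arrangements. A deformation generalizing $\X/\J$ should contain the relation $x_ex_{e'}=x_{e''}(x_e+x_{e'}+\beta)+\alpha$ whenever $v_e+v_{e'}=v_{e''}$. Under this reading, \cite[Question~5.6(a)]{Gr} has a positive answer for unimodular configurations (Proposition~\ref{prop.nbc}), but a negative answer already for the root system $B_2$.

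\begin{Proposition}
Let $\kk$ be a field of characteristic $0$, and let $\beta^2\ne4\alpha$. Take $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ and $v_4=(1,2)$. There is no ideal $\J'$ of $\kk[x_1,x_2,x_3,x_4]$ that contains
\[
p_1=x_1x_2-x_3(x_1+x_2+\beta)-\alpha\quad\text{and}\quad p_2=x_2x_3-x_4(x_2+x_3+\beta)-\alpha
\]
and whose top-degree forms generate the Orlik--Terao ideal $\J_E^0$.
\end{Proposition}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The top forms $p_1^0$ and $p_2^0$ are non-proportional irreducible quadrics, so they form a regular sequence. Hence they generate the ideal of top forms of $(p_1,p_2)$, and $Y=\{p_1=p_2=0\}$ is a complete intersection of pure dimension~$2$.

Where $(x_2-x_3)(x_2+x_3+\beta)\ne0$, the equations can be solved for $x_1$ and $x_4$. So this open subscheme of $Y$ is isomorphic to an open subset of the plane. If $x_2=x_3$, then $p_1=0$ forces $x_2^2+\beta x_2+\alpha=0$. Thus $2x_2+\beta\ne0$, and $p_2=0$ determines $x_4$. Likewise, if $x_2+x_3+\beta=0$, then $x_2$ is a root of the same quadratic, and $x_1$ is determined. So the rest of $Y$ has dimension at most $1$. Therefore $Y$ is irreducible and generically reduced. A complete intersection has no embedded components, so $(p_1,p_2)$ is prime.

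The quotient by $\J'$ would have the same dimension as the Orlik--Terao algebra, namely $2$. This forces $\J'=(p_1,p_2)$, and hence $\J_E^0=(p_1^0,p_2^0)$. But $v_1-2v_3+v_4=0$ gives $x_3x_4-2x_1x_4+x_1x_3\in\J_E^0$, and the monomial $x_1x_4$ occurs in neither $p_1^0$ nor $p_2^0$.
\end{proof}

Other deformations may exist, and Theorem~\ref{thm.gen} then applies to them. Indeed, its proof uses only two properties of the $f_C$: each is $f_C^0$ plus lower-degree terms in the variables of $C$, and Proposition~\ref{prop.nbc}(c) holds.

\begin{Question}
Which configurations admit a deformation with these two properties that does not come from translating the variables?
\end{Question}

\subsection{Noncommutative algebras}

Our methods do not address Kirillov's noncommutative algebras, so that part of \cite[Question~5.7]{Gr} is not settled here.

\begin{Question}
For these algebras, can the relations among reduced words be described as in Theorem~\ref{thm.A}(b)?
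\end{Question}

\begin{thebibliography}{99}\small

\bibitem{Ar} Arnold V.I., The cohomology ring of the colored braid group, \textit{Math. Notes} \textbf{5} (1969), 138--140.

\bibitem{BZ} Bj\"orner A., Ziegler G.M., Broken circuit complexes: factorizations and generalizations, \textit{J.~Combin. Theory Ser.~B} \textbf{51} (1991), 96--126.

\bibitem{BV} Brion M., Vergne M., Arrangement of hyperplanes. I. Rational functions and Jeffrey--Kirwan residue, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{32} (1999), 715--741, arXiv:math/9903178.

\bibitem{DT} Dohmen K., Trinks M., An abstraction of Whitney's broken circuit theorem, \textit{Electron. J. Combin.} \textbf{21} (2014), arXiv:1404.5480.

\bibitem{EJ} Edelman P.H., Jamison R.E., The theory of convex geometries, \textit{Geom. Dedicata} \textbf{19} (1985), 247--270.

\bibitem{ER} Edelman P.H., Reiner V., Counting the interior points of a point configuration, \textit{Discrete Comput. Geom.} \textbf{23} (2000), 1--13.

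\bibitem{ERW} Edelman P.H., Reiner V., Welker V., Convex, acyclic, and free sets of an oriented matroid, \textit{Discrete Comput. Geom.} \textbf{27} (2002), 99--116.

\bibitem{EM} Escobar L., M\'esz\'aros K., Subword complexes via triangulations of root polytopes, \textit{Algebraic Combin.} \textbf{1} (2018), 395--414, arXiv:1502.03997.

\bibitem{Gr} Grinberg D., $t$-unique reductions for M\'esz\'aros's subdivision algebra, \textit{SIGMA} \textbf{14} (2018), 078, 34~pages, arXiv:1704.00839.

\bibitem{Ki} Kirillov A.N., On some quadratic algebras I $\frac12$, \textit{SIGMA} \textbf{12} (2016), 002.

\bibitem{MP} McBreen M., Proudfoot N., Intersection cohomology and quantum cohomology of conical symplectic resolutions, \textit{Algebr. Geom.} \textbf{2} (2015), 623--641, arXiv:1410.6240.

\bibitem{Me} M\'esz\'aros K., Root polytopes, triangulations, and the subdivision algebra.~I, \textit{Trans. Amer. Math. Soc.} \textbf{363} (2011), 4359--4382, arXiv:0904.2194.

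\bibitem{MS} M\'esz\'aros K., St.~Dizier A., From generalized permutahedra to Grothendieck polynomials via flow polytopes, \textit{Algebraic Combin.} \textbf{3} (2020), 1197--1229, arXiv:1705.02418.

\bibitem{OT} Orlik P., Terao H., Commutative algebras for arrangements, \textit{Nagoya Math.~J.} \textbf{134} (1994), 65--73.

\bibitem{PS} Proudfoot N., Speyer D., A broken circuit ring, \textit{Beitr\"age Algebra Geom.} \textbf{47} (2006), 161--166, arXiv:math/0410069.

\bibitem{Te} Terao H., Algebras generated by reciprocals of linear forms, \textit{J.~Algebra} \textbf{250} (2002), 549--558.

\bibitem{VG} Varchenko A.N., Gelfand I.M., Heaviside functions of a configuration of hyperplanes, \textit{Funct. Anal. Appl.} \textbf{21} (1987), 255--270.

\end{thebibliography}

\end{document}
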